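\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,textcomp}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oS}{\overline{S}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
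\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{K-moduli of Fano double covers of rank $2$ and degree $14$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all K-semistable limits of Fano threefolds from the family \textnumero2.8. The reduced K-moduli space is a GIT quotient of the space of quartic surfaces with a marked singular point, blown up along the double quadrics. We give an explicit criterion for the K-stability of an arbitrary double cover of the one-point blow-up of $\bP^3$ with anti-canonical branch divisor.
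\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be the blow-up of $\bP^3$ at a point $p$. The Mori--Mukai family \textnumero2.8 consists of the double covers of $Y$ whose branch surface is smooth and anti-canonical. K-stability was proved for a general member in \cite{ACC+}, and for all smooth members by Liu \cite{Liu23}. Liu also obtained K-semistability when the image of the branch surface in $\bP^3$ has an $A_1$ or $A_2$-point at $p$ and is semi-log-canonical elsewhere, and he asked for a description of the boundary of the K-moduli space. Such descriptions are now available for several families of larger degree, see for instance \cite{LZ25, DJKQ24, CKSZ26}. The result closest to ours is that of Ascher, DeVleming and Liu \cite{ADL23}, who describe the K-moduli space of quartic double solids up to seminormalization.

In this paper we answer Liu's question, and we decide K-stability with no assumption on the singularities. Write $-K_Y=2L$ and $R=\bigoplus_m R_m=\bigoplus_m H^0(Y,mL)$. Thus $R_m$ is the space of forms of degree $2m$ with multiplicity at least $m$ at $p$. For $0\neq F\in R_2$, let $X_F\to Y$ be the double cover branched along $(F=0)$. For $a,b\in\bC$, $Q\in R_1$ and $G\in R_2$, put
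\begin{equation}\label{eq:family}
X(a,b,Q,G):=(au_1+bu_2=2Q,\ u_1u_2+G=0)\subset \Proj R[u_1,u_2]\subset\bP^{10}.
\end{equation}
If $ab\neq 0$, this is $X_F$ with $F=Q^2+abG$. If $a=b=0$ and $Q$ is a smooth quadric, it is a double cover of the anti-canonical cone over the smooth del Pezzo surface of degree $7$.

Let $\bP^{34}$ be the space of quartic surfaces, and let $\widetilde{\bP}\to\bP^{34}$ be the blow-up of the locus $Z\cong\bP^9$ of double quadrics, with exceptional divisor $\cE$. Let $W\subset\widetilde{\bP}\times\bP^3$ be the closure of the set of pairs formed by a quartic outside $Z$ and one of its singular points. Denote by $h$ and $\zeta$ the hyperplane classes of $\bP^{34}$ and $\bP^3$, and set
\[
\Lambda:=h+\tfrac27\zeta-\tfrac14\cE .
\]

\begin{thm}\label{thm:main}
Let $M$ be the connected component of the K-moduli space of Fano threefolds which contains the smooth members of the family \textnumero2.8.
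\begin{enumerate}
\item The class $\Lambda$ is ample and $M_{\red}\cong W\git_{\Lambda}\SL(4)$. This variety is irreducible and normal.
\item Every K-semistable Fano variety whose class lies in $M$ is of the form \eqref{eq:family} with $Q$ smooth. If it is K-polystable, then $ab\neq0$ or $a=b=0$.
\item The K-polystable threefolds with $a=b=0$ form an irreducible divisor in $M$. This divisor is exactly the non-reduced locus of $M$.
\end{enumerate}
\end{thm}

The stability condition can be made explicit. By \emph{coordinates} we always mean projective coordinates $[x,y,z,w]$ with $p=[0,0,0,1]$. A form has \emph{type} $(\rho_1,\rho_2,\rho_3;d)$ if $\rho_1i+\rho_2j+\rho_3k\geq d$ for each of its monomials $x^iy^jz^kw^l$. Consider the following sets of types:
\begin{align*}
\cA=\{&(1,0,0;1),\ (1,1,0;2),\ (1,1,1;3),\ (2,1,1;4),\ (9,6,4;18),\ (1,-2,-8;-8),\\
&(-1,-3,-9;-12),\ (-2,-5,-6;-12),\ (-3,-4,-6;-12)\},\\
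\cB=\{&(-3,-1,-2;-4),\ (-1,2,-3;-1)\},\qquad \cC=\{(2,1,1;3),\ (4,1,3;6)\}.
\end{align*}

\begin{thm}\label{thm:explicit}
Let $0\neq F\in R_2$.
\begin{enumerate}
\item $X_F$ is K-semistable if and only if there are no coordinates in which $F$ has a type in $\cA$ or $F-(xw-yz)^2$ has a type in $\cB$.
\item A K-semistable $X_F$ is K-stable if and only if there are no coordinates in which $F$ has type $(1,0,-1;0)$.
\item A K-semistable $X_F$ is K-polystable if and only if it is K-stable or, in some coordinates, $F$ is a polynomial in $xz,y,w$.
\item For $Q$ smooth, $X(0,0,Q,G)$ is K-semistable if and only if there are no coordinates in which $Q=xw-yz$ and an element of $G+QR_1$ has a type in $\cB\cup\cC$.
\end{enumerate}
In particular, if the quartic $(F=0)\subset\bP^3$ has Du Val singularities, then $X_F$ is K-stable unless $F$ has type $(9,6,4;18)$ in some coordinates. In that case $p$ is an $E_7$-point and $X_F$ is K-unstable.
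\end{thm}

The main step is to show that GIT semistability implies K-semistability. Given a valuation $v$, we choose a degeneration of $\bP^3$, or of a cone over a quadric, such that the center of $v$ on the central fiber lies in no hyperplane. Along such a center both the branch surface and the basis type divisors have mild singularities. Inversion of adjunction then bounds $\beta(v)$ from below by the $\beta$-invariant of the degeneration, which we compare with a Hilbert--Mumford weight. The argument uses neither local volume estimates nor the theorem of \cite{Liu23}.

\begin{rem}
Several ingredients come from earlier work. The passage to the pair formed by $Y$ and half the branch surface is as in \cite{Liu23}. Degenerations inside $\bP(1,1,1,1,2)$ are used to replace double quadrics in \cite{ADL23}. Bases compatible with two valuations are used together with inversion of adjunction in \cite{BX19, AZ22}. Petracci \cite{Pet21} showed, for a toric threefold of another degree, that cones over the del Pezzo surface of degree $7$ can produce embedded points of K-moduli spaces.
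\end{rem}

\subsection*{Notation.} The ground field is $\bC$. For K-stability and K-moduli we refer to \cite{Xu25}. A quadratic form is called smooth or irreducible if the quadric surface it defines is so.

\section{The GIT quotient}\label{sec:git}

A point of $\cE$ is a pair $(Q,G)$, where $Q$ is a quadratic form and $G$ is a non-zero class of quartic forms modulo $Q$, both up to scalars. The fiber $W_p$ of $W\to\bP^3$ over $p$ is the strict transform of $\bP(R_2)$, and it meets every orbit. Its points are the non-squares $F\in R_2$ and certain pairs $(Q,G)$ with $Q\in R_1$.

Let $W_p^\circ\subset W_p$ be the complement of the pairs with $Q$ singular. If $Q\in R_1$ is smooth at $p$, then a product $QQ'$ lies in $R_2$ only if $Q'\in R_1$. So near $Q^2$ the scheme $Z\cap\bP(R_2)$ is the smooth variety $\bP(R_1)$. Hence $W_p^\circ$ is smooth, and $W_p^\circ\cap\cE$ consists of all pairs with $Q\in R_1$ smooth and $0\neq G\in R_2/QR_1$.

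\begin{lem}\label{lem:ample}
The class $\Lambda$ is ample.
\end{lem}

\begin{proof}
The squares among binary quartics form the projected Veronese surface in $\bP^4$, which is smooth and whose ideal is generated by cubics. Pull these cubics back by restricting quartic forms to all parametrized lines of $\bP^3$, and let $Z'\subset\bP^{34}$ be the scheme they define. A quartic is a square if its restriction to a general line is a square. It is divisible by $Q$ if this holds on a general line. Thus $Z'$ has the same points and tangent spaces as the smooth variety $Z$, so $Z'=Z$. Therefore $3h-\cE$ is nef on $\widetilde\bP$, and $h-s\cE$ is ample for $0<s<\frac13$.
\end{proof}

A \emph{weight system} $\rho$ is a choice of coordinates together with rational weights $(\rho_x,\rho_y,\rho_z,\rho_w)$. It is trivial if the four weights are equal. Let $\wt f$ be the least weight of a monomial of a form $f$, and let $\ini f$ be the part of $f$ of this weight. Put
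\[
|\rho|:=\rho_x+\rho_y+\rho_z+\rho_w,\qquad \tau(\rho):=\tfrac{13}{14}|\rho|+\tfrac27\rho_w .
\]
Two flags admit a common adapted basis, so weight systems suffice to test the stability of a point $\xi\in W_p$. We write $\mu^N(\xi,\rho)$ for the Hilbert--Mumford weight of a class $N$, with the sign for which semistability means $\mu^N\geq0$, and we set $\mu:=\mu^\Lambda$. These numbers do not change when a constant is added to the four weights. We have $\mu^h=|\rho|-\wt F$, where $F=Q^2$ on $\cE$, and $\mu^\zeta=\rho_w-\frac14|\rho|$. Recall that the limit of a semistable point along a one-parameter subgroup of weight zero is semistable.

If $\xi=F$ and $\ini F$ is not a square, then the limit of $\xi$ is $\ini F$, and
\begin{equation}\label{eq:mu1}
\mu(\xi,\rho)=\tau(\rho)-\wt F .
\end{equation}
If $\ini F=Q_0^2$, then we can write
\begin{equation}\label{eq:dec}
F=Q^2+G,\qquad \ini Q=Q_0,\qquad \wt G>2\wt Q,\qquad Q_0\nmid G_0:=\ini G .
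\end{equation}
Indeed, start with $Q=Q_0$, and replace $Q$ by $Q+Q'$ whenever $\ini G=2Q_0Q'$. Each step raises $\wt G$, so the process stops. If $Q_0$ is smooth at $p$, then $Q\in R_1$ and $G\in R_2$ at every step.

Similarly, if $\xi=(Q,G)$, we put $Q_0:=\ini Q$ and choose the representative $G$ so that $Q_0\nmid G_0:=\ini G$. For $\xi\in W_p^\circ$ and $Q_0$ smooth at $p$, we can again keep $G\in R_2$. In both cases the limit of $\xi$ is $(Q_0,G_0)\in\cE$. The normal line of $\cE$ at this point has weight $\wt G-2\wt Q$, so
\begin{equation}\label{eq:mu2}
\mu(\xi,\rho)=\tau(\rho)-\tfrac32\wt Q-\tfrac14\wt G .
\end{equation}
In particular $\mu(F,\rho)\leq\tau(\rho)-\wt F$, with equality exactly when $\ini F$ is not a square. For $\xi\in\cE$, the right side of \eqref{eq:mu2} is an upper bound for $\mu$ whichever representative $G$ is used.

\begin{lem}\label{lem:singQ}
Let $\xi=(Q,G)\in W_p$ with $Q$ singular. Then there is a weight system for which $\mu$, $\mu^h$ and $\mu^\zeta$ are all negative. In particular, every semistable point of $W_p$ lies in $W_p^\circ$.
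\end{lem}

\begin{proof}
If $Q$ is singular at $p$, take $\rho=(1,1,1,0)$. Otherwise choose coordinates with $Q=xw$ or $Q=xw+y^2$, and take $\rho=(1,0,-1,-1)$. In both cases $\mu\leq-\frac3{14}$, $\mu^h=-1$ and $\mu^\zeta=-\frac34$.
\end{proof}

\section{Unstable equations}\label{sec:equations}

\begin{prop}\label{prop:list}
The conditions in Theorem \ref{thm:explicit}(1)--(3) characterize the semistability, stability and polystability of a non-square $F\in W_p$. The condition in Theorem \ref{thm:explicit}(4) characterizes the semistability of $(Q,G)\in W_p^\circ$.
\end{prop}

\begin{proof}
We first normalize a weight system $\rho$ whose limit is $(Q_0,G_0)$ with $Q_0$ smooth. Shift the weights so that $\wt Q=0$. As $Q_0$ is non-degenerate, the filtration defined by $\rho$ is self-dual for $Q$, so it comes from a rational one-parameter subgroup of $\SO(Q)$. The associated parabolic subgroup of $\SO(Q)$ shares a maximal torus with the stabilizer of $p$, which is a Borel subgroup. So we can change coordinates without changing the filtration, and shift again, to get
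\begin{equation}\label{eq:normal}
Q=xw-yz,\qquad \rho=(r+s,r,s,0),\qquad 4\mu(\xi,\rho)=\tfrac{10}7(r+s)-\wt G .
\end{equation}
If $\xi=F$, we then have $\tau(\rho)-\wt F=-\frac17(r+s)$.

Each type $(\rho;d)\in\cA$ satisfies $d>\frac{13}{14}|\rho|$. Each type $(r+s,r,s;d)\in\cB\cup\cC$ satisfies $d>\frac{10}7(r+s)$, and those in $\cB$ also satisfy $d>2(r+s)$. Thus all the listed points are unstable.

Conversely, let $F$ be unstable, and suppose it has no type in $\cA$ in any coordinates. By Lemma \ref{lem:A}, $\wt F\leq\tau(\rho)$ for all $\rho$. By Lemma \ref{lem:vgit}, $F$ is destabilized by some $\rho$ as in \eqref{eq:normal}, and then $r+s\leq0$. By Lemma \ref{lem:B}, $G$ has a type in $\cB$. Lemmas \ref{lem:vgit} and \ref{lem:B} treat an unstable pair $(Q,G)$ in the same way.

Now let $F$ be semistable, and suppose $\mu(F,\rho)=0$ with $\rho$ non-trivial. If the limit were in $\cE$, then $Q_0$ would be smooth by Lemma \ref{lem:singQ}. In \eqref{eq:normal} we would have $r+s<0$, so $G$ would have a type in $\cB$, which is impossible. Hence the limit is not in $\cE$, and $\wt F=\tau(\rho)$. By Lemma \ref{lem:A}, $\rho$ is $(1,0,-1,0)$ up to shift, scaling and permutation of $x,y,z$. Conversely, type $(1,0,-1;0)$ excludes stability. This proves the criterion for stability.

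If $F$ is polystable and not stable, it is equivalent to its initial form for this $\rho$, which is a polynomial in $xz,y,w$. Conversely, such a polynomial is fixed by a one-dimensional torus. Suppose it is semistable and not polystable. By \cite{Kem78} it degenerates to a polystable point along a one-parameter subgroup commuting with this torus. The limit is a semistable quartic fixed by a two-dimensional torus, all of whose one-parameter subgroups have weight zero. This contradicts the previous paragraph.
\end{proof}

\begin{lem}\label{lem:A}
Let $0\ne F\in R_2$ and $\rho=(A,B,C,0)\neq0$ with $A\geq B\geq C$. If $\wt F\geq\tau(\rho)$, then either $F$ has a type in $\cA$, or $\rho$ is a multiple of $(1,0,-1,0)$ and $\wt F=0$.
\end{lem}

\begin{proof}
Set $w=1$, so that $F=f_2+f_3+f_4$ with $\deg f_i=i$. After scaling there are three cases.

(i) $|\rho|=14$ and $\wt F\geq13$. If $F$ does not have type $(1,1,0;2)$, then $A+jC\geq13$ for some $j\in\{1,2,3\}$, that is, $B\leq1+(j-1)C$. If $C\leq1$, then $B\leq3$ and $F$ has type $(1,0,0;1)$.

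Let $C>1$. Then $B\leq1+2C$ and $f_2\in\bC x^2$. If $f_2=0$, the type is $(1,1,1;3)$. Otherwise $B+C\leq\frac{15}2$, so $B\leq\frac{16}3$ and $2B+C<13$. Hence $y^2z$, $yz^2$ and $z^3$ are absent. If $y^3$ is absent too, the type is $(2,1,1;4)$. If $y^3$ occurs, then $B\geq\frac{13}3$ and $C\leq\frac{19}6$. This excludes $xz^2$ and $z^4$, and the type is $(9,6,4;18)$.

(ii) $|\rho|=-14$ and $\wt F\geq-13$. Monomials of weight at most $\wt(xyz)$ are absent. So the only possible monomials divisible by $z$ are $x^2z^2$, $z^2$, $yz$, $xz$, $x^2z$, and $z$ times a cubic monomial in $x,y$. If $x^2z^2$ occurs, then $B\leq-\frac{15}2$ and the type is $(1,0,0;1)$.

Suppose $z^2$ occurs. Then $A+B\leq-\frac{15}2$, so $x^3$ divides $f_4$. If $y^3$ is absent, the type is $(-2,-5,-6;-12)$. If $y^3$ occurs, then $A\leq-\frac{19}6$ and $3A+B<-13$. So $f_4\in\bC x^4$, and the type is $(-3,-4,-6;-12)$.

Suppose neither $x^2z^2$ nor $z^2$ occurs. If $yz$ occurs, then $A\leq-1$. This excludes $x^2yz$, $xy^2z$ and $y^3z$, and the type is $(-1,-3,-9;-12)$. If $yz$ is absent and $xz$ occurs, then $B\leq-1$. This excludes $xy^2z$ and $y^3z$, and the type is $(1,-2,-8;-8)$. If both are absent, the type is $(1,1,0;2)$.

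(iii) $|\rho|=0$ and $\wt F\geq0$. If $B>0$, the type is $(1,1,0;2)$. If $B<0$, or if $B=0$ and $\wt F>0$, the type is $(1,0,0;1)$.
\end{proof}

\begin{lem}\label{lem:B}
Let $G\in R_2$ and $\rho=(r+s,r,s,0)\neq0$ with $\wt G\geq\frac{10}7(r+s)$. Up to exchanging $y$ and $z$, the form $G$ has a type in $\cB$ if $r+s<0$, and a type in $\cC$ if $r+s>0$. If $r+s=0$, it has type $(0,1,-1;0)$, and it has a type in $\cB$ if moreover $\wt G>0$.
\end{lem}

\begin{proof}
To a monomial $x^ay^bz^cw^d$ of $G$ attach $(i,j)=(a+b,a+c)$. Then $0\leq i,j\leq4$, $i+j\geq2$, and
\[
r(i-\tfrac{10}7)+s(j-\tfrac{10}7)\geq0 .
\]
The types in $\cB$ read $i+2j\leq4$ and $2i-3j\geq-1$. The latter holds when $j<i$ and when $(i,j)=(1,1)$. This settles the case $r+s=0$. The types in $\cC$ read $i+j\geq3$ and $i+3j\geq6$. In the remaining cases we may assume $|r|\leq|s|=1$.

Let $s=-1$ and $r<1$. If $r\leq-\frac25$, then $j\leq2-\frac25i$ for $i\geq2$, and $i+j\leq2$ for $i\leq1$. So $i+2j\leq4$. If $r>-\frac25$, then $j<i$ for $i\geq2$, and $(i,j)=(1,1)$ for $i\leq1$.

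Let $s=1$ and $r>-1$. Then $(1,1)$ and $(2,0)$ do not occur. If $(0,2)$ does not occur, then $i+j\geq3$. Otherwise $r\leq\frac25$. Then $j\geq2-\frac25i$ for $i\geq2$, and $j\geq2$ for $i\leq1$. So $i+3j\geq6$.
\end{proof}

\begin{lem}\label{lem:vgit}
Let $\xi\in W_p^\circ$ be unstable. If $\xi=F$, assume that $\wt F\leq\tau(\rho)$ for all $\rho$. Then $\mu(\xi,\rho)<0$ for some $\rho$ whose limit is a pair $(Q_0,G_0)$ with $Q_0$ smooth.
\end{lem}

\begin{proof}
Put $N=h+\frac27\zeta$ if $\xi=F$, and $N=h$ if $\xi\in\cE$. Then $\mu^N(\xi,\rho)\geq0$ for all $\rho$, in the second case because smooth quadrics are semistable. The limit along any $\rho$ with $\mu<0$ lies in $\cE$. If some $\rho$ has $\mu<0=\mu^N$, then the image of its limit in $\bP^{34}\times\bP^3$, respectively $\bP^{34}$, is $N$-semistable. So $Q_0$ is smooth by Lemma \ref{lem:singQ}.

Suppose there is no such $\rho$. The functions $\mu$ and $\mu^N$ are rational and piecewise linear in the weights, and only finitely many such functions occur as the coordinates vary. Hence $-\mu/\mu^N$ attains a maximum $n>0$ on the set where $\mu^N>0$. Then $\xi$ is semistable for the ample class $\Lambda+nN$, and so is its limit along a maximizing $\rho$. Lemma \ref{lem:singQ} applies again.
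\end{proof}

\begin{cor}\label{cor:duval}
A quartic $F\in R_2$ with Du Val singularities is stable unless it has type $(9,6,4;18)$ in some coordinates, and in that case $p$ is an $E_7$-point. A pair $(Q,G)\in W_p^\circ$ is stable if the curve $(Q=G=0)\subset\bP^3$ is irreducible and its only singularity is a node at $p$.
\end{cor}

\begin{proof}
The pair $(\bP^3,(F=0))$ is plt and $F$ is irreducible, so $\wt F<|\rho|$ for every non-trivial $\rho$. This excludes every case of Theorem \ref{thm:explicit}(1) and (2) except the type $(9,6,4;18)$. For this type the monomials $x^2w^2$, $y^3w$ and $yz^3$ all occur, since otherwise $F$ would have type $(1,1,1;3)$, $(2,1,1;4)$ or $(3,2,1;6)$. So $p$ is an $E_7$-point.

Each type in $\cB\cup\cC\cup\{(0,1,-1;0)\}$ forces the curve to contain a line, or to have multiplicity at least $3$ at $p$, or to be singular at $[1,0,0,0]$. So $(Q,G)$ is semistable. By Lemma \ref{lem:singQ}, \eqref{eq:normal} and Lemma \ref{lem:B}, no non-trivial $\rho$ has $\mu=0$.
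\end{proof}

\section{K-stability}\label{sec:K}

We attach to $\xi\in W_p^\circ$ a threefold $P$ with an anti-canonical surface $S$. If $\xi=F$, let $P=\bP^3$ and $S=(F=0)$. If $\xi=(Q,G)$, let
\[
P=(Q=0)\subset\bP(1,1,1,1,2)_{[x,y,z,w,q]},\qquad S=(q^2+G=0),
\]
and regard $p$ as the smooth point $[0,0,0,1,0]$ of $P$. Put $R^\xi_m:=H^0(P,\cO(2m)\otimes\fm_p^m)$ and $Y_\xi:=\Proj R^\xi$. In the first case $Y_\xi=Y$. In the second, $R^\xi=(R/Q)[q]$, and $Y_\xi$ is the anti-canonical cone over the del Pezzo surface $\Sigma:=\Proj R/Q$ of degree $7$. It is obtained from the blow-up of $P$ at $p$ by contracting the ruling through $p$.

The equation of $S$ defines a divisor $\oS\in|-K_{Y_\xi}|$. Let $X_\xi\to Y_\xi$ be the double cover branched along $\oS$. It is $X_F$ in the first case and $X(0,0,Q,G)$ in the second. By \cite[Theorem 1.2]{LZ22} and \cite[Corollary 4.13]{Zhu21}, $X_\xi$ is K-semistable (resp. K-polystable) if and only if $(Y_\xi,\frac12\oS)$ is.

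Let $\beta$ be the $\beta$-invariant of this pair. A \emph{basis type divisor} of a subspace of $H^0(P,\cO(2m))$ is a divisor $\frac1{mn}\sum_i(f_i=0)$ on $P$, where $f_1,\dots,f_n$ is a basis of the subspace. If $D_m$ is such a divisor for $R^\xi_m$, then $K_P+\frac12S+D_m\sim_\bQ0$, and $(P,\frac12S+D_m)$ is crepant birational to the corresponding pair on $Y_\xi$. So by \cite{BJ20}, for a divisorial valuation $v$,
\begin{equation}\label{eq:beta}
\beta(v)=\lim_{m\to\infty}A_{(P,\frac12S+D_m)}(v),
\end{equation}
where the $D_m$ come from any bases compatible with $v$. We set $\beta=0$ on the trivial valuation.

Fix a weight system with even integer weights. Let $t$ be the coordinate of $\bA^1$, and put $x'=t^{-\rho_x}x,\ \dots,\ w'=t^{-\rho_w}w$. We use two kinds of test configurations $\cP\to\bA^1$ of $(P,S)$, with central fiber $(P_0,S_0)$.

(I) Here $\xi=F$, and $\cP=\bP^3\times\bA^1$ with coordinates $x',y',z',w'$. Thus $S_0=(\ini F=0)$. We set $\gamma=0$.

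(II) Here the limit of $\xi$ is $(Q_0,G_0)$ with $Q_0$ irreducible. With $Q$ and $G$ chosen as in Section \ref{sec:git}, write
\[
P=(\epsilon q=Q)\subset\bP(1,1,1,1,2),\qquad S=(q^2+G=0),
\]
where $\epsilon=1$ if $\xi=F$ and $\epsilon=0$ otherwise. Choose an integer
\[
\gamma\leq\gamma_0:=\tfrac12\wt G-\wt Q ,
\]
with $\gamma>0$ if $\epsilon=1$. Put $q'=t^{-\wt Q-\gamma}q$, and let $\cP$ be the closure of $P\times\bG_m$ in the primed coordinates. Then $P_0=(Q_0=0)\subset\bP(1,1,1,1,2)$. The surface $S_0$ is $(q'^2+G_0=0)$ if $\gamma=\gamma_0$, and $(q'^2=0)$ if $\gamma<\gamma_0$.

In both cases let $v_0$ be the restriction of $\ord_{P_0}$ to $\bC(P)$. For a form $f$ on $P$, let $v_0(f)$ be its order in $t$ when written in the primed coordinates. The standard generator of $\omega_P(4)$ has order $|\rho|+\gamma$. So for $\Delta=\sum c_i(f_i=0)$ with $\sum c_i\deg f_i=4$, we have
\begin{equation}\label{eq:A}
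A_{(P,\Delta)}(v_0)=|\rho|+\gamma-\sum c_iv_0(f_i).
\end{equation}
The average exponent vector of the monomials in $R_m$ is asymptotic to $\frac m{28}(15,15,15,11)$. Hence in case (I)
\begin{equation}\label{eq:betaI}
2\beta(v_0)=\tau(\rho)-\wt F .
\end{equation}
We call a subvariety of $P_0$ \emph{non-degenerate} if no non-zero linear form in $x',y',z',w'$ vanishes on it.

\begin{prop}\label{prop:K}
If $\xi\in W_p$ is semistable (resp. polystable), then $X_\xi$ is K-semistable (resp. K-polystable).
\end{prop}

\begin{proof}
Let $v$ be a divisorial valuation on $P$, scaled to take values in $2\bZ$. Choose a basis $x,y,z,w$ of linear forms that is compatible both with $v$ and with the subspace of forms vanishing at $p$. Write $v(f):=v(f/w^{\deg f})$, and take $\rho=(v(x),v(y),v(z),0)$. Extend $v$ to $\bC(P)(t)$ by $\tv(\sum f_it^i)=\min_i(v(f_i)+i)$. By compatibility, $\tv$ has value $0$ on every non-zero linear form in $x',y',z',w'$. So its center $\Gamma\subset P_0$ on $\cP$ is non-degenerate in case (I), and also in case (II) provided $\wt Q+\gamma\leq v(q)$.

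\emph{Step 1. The choice of $\cP$.} Suppose $\xi=F$. We use (I), unless $\ini F=Q_0^2$ and the center on (I) lies in $(Q_0=0)$. In that event $Q_0$ is irreducible, by non-degeneracy, and $v(q)=v(Q)>\wt Q$. We then use (II) with
\begin{equation}\label{eq:gamma}
\gamma=\min\{\gamma_0,\ v(q)-\wt Q\}.
\end{equation}
If $\xi\in\cE$, we always use (II) with this $\gamma$. Here too $Q_0$ is irreducible, because it vanishes on a non-degenerate center. Note that if $\gamma<\gamma_0$ in case (II), then $\tv(q')=0$ and so $\Gamma\not\subset S_0$.

\emph{Step 2. We have $\beta(v)\geq\beta(v_0)$, with equality only if $v=v_0$.} Since $\Gamma$ is non-degenerate, $P_0$ is smooth at its generic point. So $e:=A_{(\cP,P_0)}(\tv)$ is non-negative, and it is zero only if $\tv=\ord_{P_0}$. Take a basis of $R^\xi_m$ compatible with both $v$ and $v_0$, and put $\Delta=\frac12S+D_m$. Let $\mathcal S$ and $\mathcal D_m$ be the closures of $S\times\bG_m$ and $D_m\times\bG_m$ in $\cP$. The pairs
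\[
(P\times\bA^1,\ \Delta\times\bA^1+P\times\{0\})\quad\text{and}\quad
\bigl(\cP,\ \tfrac12\mathcal S+\mathcal D_m+(1-A_{(P,\Delta)}(v_0))P_0\bigr)
\]
are crepant birational, and the log discrepancy of $\tv$ for the first pair is $A_{(P,\Delta)}(v)$, see \cite[Section 4]{BHJ17}. As $\tv(t)=1$, we obtain
\[
A_{(P,\Delta)}(v)-A_{(P,\Delta)}(v_0)=e-\tfrac12\tv(\mathcal S)-\tv(\mathcal D_m).
\]
By inversion of adjunction,
\[
\tv(\mathcal S)\leq \frac{e}{\lct_\Gamma(P_0;S_0)},\qquad
\tv(\mathcal D_m)\leq \frac{e}{\lct_\Gamma(P_0;\mathcal D_m|_{P_0})},
\]
where $\lct_\Gamma$ is the threshold at the generic point of $\Gamma$. The restriction $\mathcal D_m|_{P_0}$ is a basis type divisor of $\gr_{v_0}R^\xi_m\subset H^0(P_0,\cO(2m))$, and in case (I) this subspace is $R_m$. Apply Lemmas \ref{lem:surface} and \ref{lem:basis} below, and let $m\to\infty$. We get
\begin{equation}\label{eq:compare}
\beta(v)-\beta(v_0)\geq
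\begin{cases}
\bigl(1-\frac35-\frac{11}{28}\bigr)e=\frac1{140}\,e&\text{in case (I)},\\[2pt]
\bigl(1-\frac12-\frac8{21}\bigr)e=\frac5{42}\,e&\text{in case (II)}.
\end{cases}
\end{equation}

\emph{Step 3. We have $\beta(v_0)\geq0$.} In case (I), \eqref{eq:betaI} gives $2\beta(v_0)\geq\mu(\xi,\rho)\geq0$. In case (II) with $Q_0$ smooth at $p$, Lemma \ref{lem:betaII} applies with $\theta=0$ and gives
\begin{equation}\label{eq:betamu}
2\beta(v_0)\geq\mu(\xi,\rho)+\tfrac12(\gamma_0-\gamma)\geq0 .
\end{equation}

It remains to treat case (II) with $Q_0$ singular at $p$, where we show $\beta(v_0)>0$. Now $Q_0$ is a non-degenerate form in $x,y,z$. After a shift and a permutation, $\wt Q=0$ and $\rho=(r,0,-r,k)$ with $r\geq0$. Then $\tau(\rho)=\frac{17}{14}k$.

If $\epsilon=1$, then $0\leq\mu=\frac{17}{14}k-\frac12\gamma_0$, so $k>0$. We take $\theta=\gamma$ in Lemma \ref{lem:betaII}. If $\epsilon=0$, write $Q=lw+Q'(x,y,z)$. Then $\wt l\leq0$, since otherwise $r>0$ and $Q\in(x)+\bC y^2$ would be singular. Also $\wt(lw)>0$, because $Q_0$ does not involve $w$. So again $k>0$, and we take $\theta=\wt(lw)\leq k$.

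We claim that $\gamma_0\leq2k$. Suppose instead that $\wt G>4k$. Then $r>k$. We also have $G\in R_2$. Indeed, if $\epsilon=1$, then $G$ does not contain $w^4$, so $Q(p)=0$ and $G=F-Q^2\in R_2$. If $\epsilon=0$, then $G\in R_2+\bC w^2Q$, and $w^3l$ has weight at most $3k$.

The monomials of $R_1$ outside $(x,y)$ have negative weight, and those of $R_2$ outside $(x,y)^2$ have weight at most $2k$. Therefore $Q\in(x,y)$ and $G\in(x,y)^2$. For the weights $(1,1,0,0)$ this gives $\mu\leq\frac{13}7-2<0$, a contradiction. The claim follows. Thus $\gamma,\theta\leq2k$, and Lemma \ref{lem:betaII} yields
\[
2\beta(v_0)\geq\tfrac{17}{14}k-k-\tfrac17k=\tfrac1{14}k>0 .
\]

We have shown that $\beta(v)\geq0$ for all $v$. So $(Y_\xi,\frac12\oS)$ is klt, and it is K-semistable by \cite{Fuj19, Li17}.

\emph{Step 4. Polystability.} Let $\xi$ be polystable. By \cite{LWX21} it suffices to show that every K-semistable special degeneration of the pair is isomorphic to the pair. A non-trivial one is $\Proj\gr_vR^\xi$, with the induced boundary, for a divisorial valuation $v$ with $\beta(v)=0$. By Steps 2 and 3 we have $v=v_0$ and $\mu(\xi,\rho)=0$. So the limit $\xi_0$ lies in the orbit of $\xi$.

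In case (I), $\ini F$ is not a square and $\gr_vR=R$. In case (II), $Q_0$ is smooth at $p$, and $\gamma=\gamma_0$ by \eqref{eq:betamu}. Then $p$ gives a section of $\cP\to\bA^1$ in the smooth locus. Semicontinuity of multiplicity gives $\gr_vR^\xi_m\subset R^{\xi_0}_m$, and the two spaces have the same dimension. In both cases the degeneration is the pair attached to $\xi_0$, as required.
\end{proof}

In the next two lemmas $\Gamma\subset P_0$ is a non-degenerate subvariety.

\begin{lem}\label{lem:surface}
In case (I), $\lct_\Gamma(P_0;S_0)\geq\frac56$ unless $S_0$ is a double quadric containing $\Gamma$. In case (II) with $\gamma=\gamma_0$, we have $\lct_\Gamma(P_0;S_0)\geq1$.
\end{lem}

\begin{proof}
We may assume $\Gamma\subset S_0$. In case (I), discard the components of $S_0$ that do not contain $\Gamma$. What remains contains no plane and is not a double quadric. So it is reduced, with at most two components. The claim is clear if $\Gamma$ is a surface. Otherwise $\Gamma$ is a curve of degree at least $3$. A general plane section of the remaining surface is a reduced curve of degree at most $4$ with at most two components. The delta invariants of its singularities add up to at most $4$. So at one of the points of $\Gamma$ on this plane, the section is smooth or has a node or an ordinary cusp. Its threshold there is at least $\frac56$, and inversion of adjunction gives the claim.

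In case (II), $\Gamma$ projects either onto the quadric $(Q_0=0)\subset\bP^3$ or onto a curve of degree at least $3$ on it. The curve $(Q_0=G_0=0)$ has degree $8$, so $G_0$ vanishes to order at most $2$ along the image. Near the generic point of $\Gamma$, the surface $q'^2+G_0=0$ is therefore smooth or has normal crossings.
\end{proof}

\begin{lem}\label{lem:basis}
In case (I), every basis type divisor $D$ of $R_m$ satisfies $\lct_\Gamma(P_0;D)^{-1}\leq\frac{11}{28}+o(1)$. In case (II), every basis type divisor $D$ of a subspace of $H^0(P_0,\cO(2m))$ of dimension $\dim R_m$ satisfies $\lct_\Gamma(P_0;D)^{-1}\leq\frac8{21}+o(1)$. The error terms depend only on $m$ and $\Gamma\subset P_0$.
\end{lem}

\begin{proof}
In case (II) we can extend the basis to $H^0(P_0,\cO(2m))$, and the ratio of the dimensions tends to $\frac87$. So it suffices to prove the bound $\frac13+o(1)$ for the complete linear system.

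View $P_0$ as a cone over a surface $B$, with fiber coordinate $s$. In case (I), $B=\bP^2$ and $s=w'$. In case (II), $B=(Q_0=0)\subset\bP^3$ and $s=q'$. The linear system is $\bigoplus_{j=0}^ms^jH^0(B,\cO(d_j))$, where $d_j=2m-j$, respectively $d_j=2m-2j$. Let $\Gamma'\subset B$ be the closure of the image of $\Gamma$. It is either $B$ or a curve, of degree at least $2$ in case (I) and at least $3$ in case (II).

We may assume that $\lct_\Gamma(P_0;D)$ is finite. Take a valuation computing it, and replace the basis by one that is compatible with this valuation and with the filtration by degree in $s$. This does not increase the threshold. The leading coefficients in $s$ of the new basis form bases of the spaces $H^0(B,\cO(d_j))$. Now scale the cone towards $(s=0)$. A general point of $\Gamma$ tends to a general point of $\Gamma'\subset(s=0)$, and $D$ tends to
\[
\sigma_m(s=0)+(\text{the cone over a divisor }D'\text{ on }B).
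\]
By lower semicontinuity of the threshold, $\lct_\Gamma(P_0;D)^{-1}\leq\max\{\sigma_m,\ord_{\Gamma'}D'\}$. The second term is zero if $\Gamma'=B$, so let $\Gamma'$ be a curve.

In case (I), $\sigma_m\to\frac{11}{28}$, and the average of $d_j/m$ tends to $\frac{45}{28}$. The expected vanishing order of $\cO_B(1)$ along $\Gamma'$ is $1/(3\deg\Gamma')\leq\frac16$. Hence $\ord_{\Gamma'}D'\leq\frac{15}{56}+o(1)$.

In case (II), $\sigma_m\to\frac14$, and the average of $d_j/m$ tends to $\frac32$. By the Hodge index theorem, $\vol(\cO_B(1)-\lambda\Gamma')\leq\frac12(2-3\lambda)^2$ for $0\leq\lambda\leq\frac23$, and the volume is zero for larger $\lambda$. So the expected vanishing order is at most $\frac14\int_0^{2/3}(2-3\lambda)^2d\lambda=\frac29$. Hence $\ord_{\Gamma'}D'\leq\frac13+o(1)$.
\end{proof}

\begin{lem}\label{lem:betaII}
In case (II) we have
\[
2\beta(v_0)\geq\tau(\rho)-2\wt Q-\tfrac12\gamma-\tfrac1{14}\theta .
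\]
Here one may take $\theta=\gamma$ if $\epsilon=1$. For either value of $\epsilon$, one may take $\theta=\wt(lw)-\wt Q$ if $Q=l(x,y,z)w+Q'(x,y,z)$ with $l\neq0$.
\end{lem}

\begin{proof}
Both sides are invariant under shifts, so let $\rho_w=0$ and work in the chart $w=1$. In the first situation $x,y,z$ are local coordinates of $P$ at $p$. In the second, replace by $q$ a variable of least weight occurring in $l$. Either way we get local coordinates $\phi_1,\phi_2,\phi_3$ with $\sum v_0(\phi_i)=|\rho|+\gamma-\theta$.

The total weight of a filtered vector space is the sum of the values on a compatible basis. It is at least the sum of the values on any other basis. The graded space of $H^0(P,\cO(2m))$ is $H^0(P_0,\cO(2m))$. If $q'$ had weight $\wt Q$, this space would have the same weights as the forms of degree $2m$ in four variables. The average exponent of $q'$ is asymptotic to $\frac m4$. So the total weight of $H^0(P,\cO(2m))$ is $\frac{8m^4}6(\frac12|\rho|+\frac14\gamma)+o(m^4)$.

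The monomials in the $\phi_i$ of degree less than $m$ are sections of $\cO(2m)$, and they give a basis of the quotient $H^0(P,\cO(2m))/R^\xi_m=\cO_{P,p}/\fm_p^m$. So this quotient has total weight at least $\frac{m^4}{24}(|\rho|+\gamma-\theta)+o(m^4)$. Subtract, and divide by $m\dim R^\xi_m\sim\frac76m^4$. The limit for $R_m^\xi$ is at most
\[
\tfrac17\bigl(4|\rho|+2\gamma-\tfrac14(|\rho|+\gamma-\theta)\bigr)=\tfrac{15}{28}|\rho|+\tfrac14\gamma+\tfrac1{28}\theta .
\]
Since $v_0(q^2+G)=2(\wt Q+\gamma)$, the lemma follows from \eqref{eq:beta} and \eqref{eq:A}.
\end{proof}

\section{Deformations}\label{sec:def}

Let $U$ be the set of $(a,b,Q,G)\in\bC^2\times R_1\times R_2$ such that $Q$ is smooth, $G\notin QR_1$, and $Q^2+abG$ is not a square if $ab\neq0$. Define $\psi:U\to W_p^\circ$ to be $Q^2+abG$ if $ab\neq0$, and $(Q,G)$ if $ab=0$.

Near $c=0$, the map $(c,Q,G)\mapsto Q^2+cG$ pulls the ideal of $Z$ back to $(c)$. So it lifts to $W_p^\circ$. The lift is smooth there, because it maps $(c=0)$ smoothly onto $W_p^\circ\cap\cE$. Thus $U$ is open, and $\psi$ is the composition of $(a,b)\mapsto ab$ with a smooth surjection. In particular $\psi$ is faithfully flat with reduced fibers.

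The threefolds \eqref{eq:family} form a flat Gorenstein family over $U$ with $\omega^{-1}\cong\cO(1)$ on each fiber. If $ab\neq0$ or $a=b=0$, the fiber is $X_\xi$ with $\xi=\psi(a,b,Q,G)$. In the remaining case, the $\bG_m$-action with weights $1,-1$ on $u_1,u_2$ degenerates the fiber to $X_\xi$.

\begin{prop}\label{prop:def}
Let $\xi\in W_p$ be semistable and $X=X_\xi$. Then $\Def(X)_{\red}$ is smooth, and $U\to\Def(X)_{\red}$ is smooth at the points over $\xi$ with $ab\neq0$ or $a=b=0$. If $\xi\notin\cE$, then $\Def(X)$ is smooth.
\end{prop}

\begin{proof}
Let $X^\circ\subset X$ be the complement of the vertex line of $\Proj R[u_1,u_2]$. If $\xi=F$, then $X^\circ=X$ is a hypersurface in the total space of $V=L$ over $B=Y$. If $\xi=(Q,G)$, then $X\setminus X^\circ$ consists of two points, and $X^\circ$ is a hypersurface in the total space of $V=L^{\oplus2}$ over $B=\Sigma$. Since $X$ has depth $3$ at these points, $X$ and $X^\circ$ have the same infinitesimal deformations \cite{Art76}. So $T^i:=\Ext^i(\Omega_{X^\circ},\cO_{X^\circ})$ is the tangent space of $\Def(X)$ for $i=1$, and an obstruction space for $i=2$.

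The projection $\pi:X^\circ\to B$ is affine. In the two cases $\pi_*\cO_{X^\circ}$ is
\begin{equation}\label{eq:push}
\cO\oplus L^{-1},\qquad\text{respectively}\qquad \cO\oplus\bigoplus_{k\geq1}(u_1^kL^{-k}\oplus u_2^kL^{-k}).
\end{equation}
Every power of $L$ on $B$ has $H^1=0$. Let $\cT$ be the restriction to $X^\circ$ of the tangent bundle of the total space. It is an extension of $\pi^*T_B$ by $\pi^*V$, so $H^1(\cT)$ injects into $H^1(\pi^*T_B)$. The normal bundle of $X^\circ$ is $\pi^*L^2$, and the conormal sequence gives
\begin{equation}\label{eq:T}
H^0(\pi^*L^2)\to T^1\to H^1(\cT)\to0,\qquad T^2\hookrightarrow H^2(\cT).
\end{equation}
The image of the first map consists of the variations of $F$, respectively $G$. Indeed, terms involving the fiber coordinates are removed by infinitesimal changes of these coordinates.

If $\xi=F$, then $H^1(\pi^*T_Y)=H^1(\Omega^2_Y\otimes L^2)\oplus H^1(\Omega^2_Y\otimes L)=0$ by Bott vanishing on the toric variety $Y$. So the Kodaira--Spencer map of $U$ is surjective, which proves the proposition in this case.

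Let $\xi=(Q,G)$. The charts $(u_1\neq0)$ and $(u_2\neq0)$ of $X$ are both isomorphic to the affine cone $K=\Spec R/Q$. By \eqref{eq:push}, restriction of $H^1(\pi^*T_\Sigma)$ to the two punctured charts is injective. Hence the kernel of $T^1\to T^1_K\oplus T^1_K$ consists of variations of $G$. By \cite{Alt97}, the miniversal deformation ring of $K$ is $\bC[[t_1,t_2]]/(t_1^2,t_1t_2)$. Its reduction is smooth of dimension one. So the tangent space of $\Def(X)_{\red}$ has image of dimension at most $2$ in $T^1_K\oplus T^1_K$.

On the first chart, the direction $\partial_a$ gives the deformation $(2Q=a)\subset\Spec R$. It is non-trivial to first order. Otherwise there would be a derivation $R\to R/Q$ of degree $-1$ sending $Q$ to $1$, and hence a non-zero section of $(T_Y\otimes L^{-1})|_\Sigma$. There is no such section, because
\[
H^0(T_Y\otimes L^{-1})\subset H^0(T_{\bP^3}(-2))=0,\qquad H^1(T_Y\otimes L^{-2})=H^1(\Omega^2_Y)=0 .
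\]
The same holds for $\partial_b$ on the second chart. The two images have opposite non-zero $\bG_m$-weights, so they are linearly independent. Thus $U\to\Def(X)_{\red}$ is surjective on tangent spaces. Since $U$ is smooth, both the target and the map are smooth.
\end{proof}

\begin{lem}\label{lem:recover}
Let $\xi\in W_p^\circ$ with $X_\xi$ normal. If the fiber over a point of $U$ is isomorphic to $X_\xi$, then the image of this point under $\psi$ lies in the orbit of $\xi$. If $\xi=F$, then $\Aut(X_F)$ is finite if and only if the stabilizer of $\xi$ is finite.
\end{lem}

\begin{proof}
Away from the vertex line, $X(a,b,Q,G)$ has hypersurface singularities. It meets this line in $0$, $1$ or $2$ points, according to how many of $a,b$ vanish, and these points have embedding dimension $8$. So the three cases are never isomorphic, and it suffices to recover $\xi$ from $X_\xi$ canonically.

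If $\xi=(Q,G)$, project the anti-canonical model $X_\xi\subset\bP^9$ from the line through the two special points. This gives a conic bundle over $\Sigma$ with discriminant $(G=0)$. Contracting the middle $(-1)$-curve of $\Sigma$ recovers the quadric and the point $p$.

Let $\xi=F$, with double cover $\pi:X_F\to Y$. The anti-invariant part of $H^2(X_F,\bQ)$ is $H^2_c$ of a local system on the smooth affine threefold $Y\setminus\oS$, so it vanishes. Thus $X_F$ has Picard rank $2$, and $X_F\to\bP^2$ is its only extremal contraction of fiber type. It determines the pull-back $H'$ of $\cO_{\bP^2}(1)$. The class $-K_{X_F}-H'$ is the pull-back of $\cO_{\bP^3}(1)$. By \eqref{eq:push}, all sections of these two classes come from $Y$. So they recover the map $\pi:X_F\to Y\subset\bP^2\times\bP^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Ampleness is Lemma \ref{lem:ample}. Let $U^{ss}\subset U$ be the preimage of the semistable locus $W_p^{ss}$. It is irreducible, and by Corollary \ref{cor:duval} all smooth members of the family occur over it. By Proposition \ref{prop:K} and the openness of K-semistability \cite{BLX22}, all fibers over $U^{ss}$ are K-semistable. We get a morphism $U^{ss}\to\cM$, where $\cM$ is the part of the K-moduli stack lying over $M$.

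The composition $U^{ss}\to M$ is constant on the fibers of $\psi$. As $\psi$ is faithfully flat with reduced fibers, it descends to $W_p^{ss}\to M$. This map is invariant under the stabilizer of $p$, so it induces a morphism
\[
\phi:W\git_\Lambda\SL(4)\to M_{\red}.
\]
By Proposition \ref{prop:K} and Lemma \ref{lem:recover}, $\phi$ is injective. Its image $M'$ is closed.

Every point of $\cM$ over $M'$ specializes to some $[X_\xi]$ with $\xi$ polystable. By Proposition \ref{prop:def}, $[X_\xi]$ has a smooth open neighborhood in $\cM_{\red}$ which lies in the image of $U^{ss}$. So the preimage of $M'$ is open and is covered by $U^{ss}$. Since $M$ is connected, $M'=M$, and (2) follows. Moreover $\cM_{\red}$ is smooth, so $M_{\red}$ is normal \cite{Alp13}. The bijection $\phi$ is an isomorphism by Zariski's main theorem. This proves (1).

By Corollary \ref{cor:duval}, $\cE\cap W$ contains stable points, so its image in $M$ is an irreducible divisor. Away from this divisor $\cM$ is smooth and $M$ is reduced. The non-reduced locus is closed, so it remains to show that $M$ is non-reduced at $[X]$, where $X=X_\xi$ and $\xi=(Q,G)$ is general. The curve $(G=0)\subset\Sigma$ is the strict transform of a general plane sextic with two nodes, and no non-trivial automorphism of $\Sigma$ preserves it. By the proof of Lemma \ref{lem:recover}, $\Aut(X)$ is then generated by $\bG_m$ and the involution $\iota$ exchanging $u_1$ and $u_2$.

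We use \eqref{eq:push} and \eqref{eq:T}. The weight $0$ part of $\pi_*\cT$ is an extension of $T_\Sigma$ by $\cO^{\oplus2}$. It has $H^2=0$, so $T^2$ has no weight $0$ part. The weight $1$ part is an extension of $T_\Sigma\otimes L^{-1}\cong\Omega_\Sigma$ by $L^{-1}\oplus L$. Since $h^1(\Omega_\Sigma)=3$ and $h^2(L^{-1}\oplus L)=1$, the weight $1$ part of $T^1$ has dimension at least $2$. On the other hand, Proposition \ref{prop:def} shows that the weight $1$ part of the tangent space of $\Def(X)_{\red}$ has dimension $1$.

Let $[\Spec A/\Aut(X)]$ be a Luna slice of $\cM$ at $[X]$ \cite{AHR20}, and let $\fm\subset A$ be the maximal ideal of $[X]$. By the dimension count, there is a nilpotent $\bG_m$-eigenvector $\alpha\in\fm\setminus\fm^2$. The product $\alpha\cdot\iota^*\alpha$ is nilpotent and $\Aut(X)$-invariant. The kernel of $\operatorname{Sym}^2(\fm/\fm^2)\to\fm^2/\fm^3$ is an equivariant quotient of the dual of $T^2$, so it has no weight $0$ part. Hence $\alpha\cdot\iota^*\alpha\notin\fm^3$. Since $\Spec A^{\Aut(X)}$ is \'etale over $M$, this proves (3).
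\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
If $F$ is a square, then $X_F$ is reducible and $F$ has type $(1,1,0;2)$ in suitable coordinates. If $G\in QR_1$, then $X(0,0,Q,G)$ is reducible and the zero form has every type. So we need only consider $X_\xi$ with $\xi\in W_p^\circ$.

Suppose $X_\xi$ is K-semistable. It deforms over $U$ to smooth members, so it lies in $\cM$ and is isomorphic to a fiber over $U^{ss}$. By Lemma \ref{lem:recover}, $\xi$ is semistable. If $X_\xi$ is K-polystable, then it is isomorphic to $X_{\xi'}$ for a polystable $\xi'$, so $\xi$ is polystable. The converse statements are Proposition \ref{prop:K}. K-stability is K-polystability together with finiteness of the automorphism group. So by Lemma \ref{lem:recover}, $X_F$ is K-stable if and only if $F$ is stable. The theorem now follows from Proposition \ref{prop:list} and Corollary \ref{cor:duval}.
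\end{proof}

\begin{rem}
The exception in the Du Val case does occur. The quartic $x^2w^2+y^3w+yz^3+x^4=0$ is smooth away from $p$ and has type $(9,6,4;18)$. Its strict transform in $Y$ has a single singularity, of type $D_6$. So $X_F$ is a K-unstable Fano threefold with one terminal Gorenstein singular point, and the theorem of \cite{Liu23} does not extend to all terminal members of the family.

We have treated the pairs $(Y,c\oS)$ only for $c=\frac12$. The value $\frac56$ in Lemma \ref{lem:surface} is attained by the tangent developable of a twisted cubic, and it leaves little room in \eqref{eq:compare}. For $\bP^3$ this surface produces a wall at $c=\frac9{13}$ \cite{ADL23}. We do not determine the walls of $(Y,c\oS)$ for $c>\frac12$.
\end{rem}

\begin{thebibliography}{DJKQ24}

\bibitem[ACC+23]{ACC+} C. Araujo, A.-M. Castravet, I. Cheltsov, K. Fujita, A.-S. Kaloghiros, J. Martinez-Garcia, C. Shramov, H. S\"u\ss, and N. Viswanathan, \emph{The Calabi problem for Fano threefolds}, London Math. Soc. Lecture Note Ser. 485, Cambridge Univ. Press, 2023.

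\bibitem[ADL23]{ADL23} K. Ascher, K. DeVleming, and Y. Liu, \emph{K-stability and birational models of moduli of quartic K3 surfaces}, Invent. Math. 232 (2023).

\bibitem[AHR20]{AHR20} J. Alper, J. Hall, and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[Alp13]{Alp13} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[Alt97]{Alt97} K. Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. 128 (1997).

\bibitem[Art76]{Art76} M. Artin, \emph{Lectures on deformations of singularities}, Tata Institute of Fundamental Research, 1976.

\bibitem[AZ22]{AZ22} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022).

\bibitem[BHJ17]{BHJ17} S. Boucksom, T. Hisamoto, and M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

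\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[BLX22]{BLX22} H. Blum, Y. Liu, and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[BX19]{BX19} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[CKSZ26]{CKSZ26} I. Cheltsov, A.-S. Kaloghiros, R. \'Smiech, and J. Zhao, \emph{Degenerations of elliptic quartics and K-moduli of Fano threefolds}, arXiv:2608.30855.

\bibitem[DJKQ24]{DJKQ24} K. DeVleming, L. Ji, P. Kennedy-Hunt, and M. H. Quek, \emph{The K-moduli space of a family of conic bundle threefolds}, arXiv:2403.09557.

\bibitem[Fuj19]{Fuj19} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[Kem78]{Kem78} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

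\bibitem[Li17]{Li17} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).

\bibitem[Liu23]{Liu23} Y. Liu, \emph{K-stability of Fano threefolds of rank $2$ and degree $14$ as double covers}, Math. Z. 303 (2023), arXiv:2204.06709.

\bibitem[LWX21]{LWX21} C. Li, X. Wang, and C. Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. 34 (2021).

\bibitem[LZ22]{LZ22} Y. Liu and Z. Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. 33 (2022).

\bibitem[LZ25]{LZ25} Y. Liu and J. Zhao, \emph{K-moduli of Fano threefolds and genus four curves}, J. Reine Angew. Math. (2025).

\bibitem[Pet21]{Pet21} A. Petracci, \emph{K-moduli of Fano $3$-folds can have embedded points}, arXiv:2105.02307.

\bibitem[Xu25]{Xu25} C. Xu, \emph{K-stability of Fano varieties}, Cambridge Univ. Press, 2025.

\bibitem[Zhu21]{Zhu21} Z. Zhuang, \emph{Equivariant K-stability and optimal destabilization}, Invent. Math. 226 (2021).

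\end{thebibliography}

\end{document}
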